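\documentclass[12pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{titlesec}
\titleformat{\section}[block]{\large\normalfont\filcenter}{\thesection.}{.5em}{}
\titleformat{\subsection}[hang]{\itshape\bfseries}{\thesubsection.}{.5em}{}
\usepackage[shortlabels]{enumitem}
\usepackage[round]{natbib}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newenvironment{proof}[1][Proof]{\par\medskip\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\par\medskip}
\DeclareMathOperator*{\argmax}{arg\,max}

\begin{document}
\title{Persuaded Search by Tangent Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A searching agent buys information about each good he samples from a principal who can offer only spot contracts. Mekonnen, Murra-Anton, and Pakzad-Hurson show that every stationary equilibrium of this game is efficient and gives the principal the whole surplus, and they identify all equilibrium contracts. We prove their complete characterization in about a page. Each signal is summarized by one line lying below the full-information value function, and the equilibrium signals are those whose line touches that function at the efficient reservation value. The method also covers priors with atoms and gives a short proof of their result on public signals.
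\end{abstract}

\section{Introduction}

A firm that screens applicants one at a time, or a buyer who goes from one used car to the next, often pays a third party to learn what each option is worth. That party earns fees only while the search goes on, and can seldom promise the terms of future sales. One might therefore expect the search to be distorted. \citet*{mmp25}, henceforth MMP, show that it is not. In every stationary equilibrium of their \emph{persuaded search} game, the agent (he) stops exactly when he would under free and complete information, and the principal (she) collects the whole surplus. Their main theorem also determines the price and all the signals that can be sold in equilibrium.

The theorem raises two questions. Why does a principal who cares only about fees choose the efficient test? And why does an agent who keeps none of the surplus follow it?

MMP answer them by solving the principal's design problem in stages. They replace an optimal signal by a binary one, use a perturbation to show that it is a threshold test, and find the interval of thresholds that the agent obeys. They then price each threshold through an auxiliary search problem, show by contradiction that the efficient threshold lies in the interval, and prove that it is the only maximizer. Finally, they undo the first reduction to recover the other equilibrium signals.\footnote{See their Lemmas 2--4. Our references to numbered statements follow the arXiv version.}

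This paper proves the same theorem without those stages. We attach to each signal a line, which gives the players' joint payoff today as a function of their discounted joint payoff tomorrow. The principal chooses the highest line. All the lines lie below the full-information value function, and the efficient test, if obeyed, has a line tangent to that function. Two linear inequalities then determine the payoffs, and uniqueness of the tangent determines the signals. This answers the first question.

The second question takes one evaluation of the same tangent. If the agent follows the efficient test, his payoff before today's fee falls short of the efficient payoff only by the expected discounted value of future fees. These are at most the whole surplus. Following the test is therefore at least as good as taking the good unseen.

\subsection*{Related Literature}

The model, both theorems, and several ingredients of our proof are due to MMP, who combine the search problem of \citet{mcc70} with the information design of \citet{kg11}. We keep their argument that the participation constraint binds and holds the agent to his no-information payoff. We also use their geometric reading of a contract: at the agent's reservation value, the height of a convex function gives the price and its slope gives the probability of further search. The representation of signals by convex functions goes back to \citet{gk16}, and the tangency property of threshold tests appears in MMP.

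Our argument departs from theirs in two places. First, we combine the height and the slope into a line and evaluate it at the \emph{joint} continuation value. This lets us compare all signals at once. Second, we deduce obedience from the formula for the equilibrium price, whereas MMP prove obedience separately in order to apply that formula. Our upper bound is an elementary case of bounding a persuasion problem by a convex function, as in \citet{dm19}, and the two inequalities are a version of the usual comparison argument in discounted dynamic programming \citep{bla65}. We use no theorem from either paper.

The closest later work is \citet{mph24}, who study a version of the game with flow costs and any number of brokers. They also find full extraction in the stationary equilibrium under monopoly, and they characterize the payoffs of non-stationary equilibria, which we do not consider. \citet*{zlw26} study the pricing of fully revealing reports in search, where the seller does not design the signals.

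Sections \ref{model} and \ref{prelim} set up the game and the notation. Section \ref{stationary} states the main theorem and explains the argument. Section \ref{public}, which the main theorem does not need, treats public signals, and Section \ref{conclude} concludes. The formal proofs are in the Appendix.

\section{Model}\label{model}

In each period the agent samples a good whose quality $\theta$ is drawn independently from an absolutely continuous distribution $F$ on a compact interval $\Theta=[\underline\theta,\bar\theta]$. The mean of $F$ is $m_\varnothing>0$. No one observes $\theta$. The principal offers a signal about it at a price $p\geq0$, and the agent accepts or declines. He then either consumes the good, which pays $\theta$ and ends the game, or discards it and moves to the next period. The principal's payoff consists of the fees she collects. Both players are risk neutral and discount by $\delta\in(0,1)$.

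A signal is identified with the distribution $G$ of the posterior mean $m$ that it generates. For $x\in\mathbb R$, write
\[
c_G(x)\triangleq\int\max\{m-x,0\}\,dG(m).
\]
The feasible set $\mathcal G(F)$ consists of the mean-preserving contractions of $F$, that is, the distributions $G$ on $\Theta$ with mean $m_\varnothing$ and $c_G\leq c_F$.\footnote{All distributions on $\Theta$ with mean $m_\varnothing$ have the same $c_G$ outside $\Theta$. Pointwise comparisons on $\Theta$ and on $\mathbb R$ are therefore equivalent.} The uninformative signal $G^\varnothing$ is the point mass at $m_\varnothing$. The pass/fail test $\pi(y)$ reports only whether $\theta>y$, and we denote its posterior-mean distribution by $G^{\pi(y)}$.

MMP also assume that $\underline\theta<\delta m_\varnothing$, so that information has positive value. We do not need this assumption.

\section{Preliminary Analysis}\label{prelim}

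\subsection{Signals as value functions}

An agent who observes $G$ and gets $x$ from discarding the good expects
\[
h_G(x)\triangleq\int\max\{m,x\}\,dG(m)=x+c_G(x).
\]
If instead he consumes exactly when $\theta>y$, he expects
\[
L_y(x)\triangleq F(y)\,x+\int_{\theta>y}\theta\,dF(\theta)=h_F(y)+F(y)(x-y).
\]
We use three standard facts.

\begin{remark}\label{rem}
For all $G\in\mathcal G(F)$ and $x,y\in\mathbb R$:
\begin{enumerate}[$(a)$]
\item $h_G$ is convex with right derivative $G$. The function $h_F$ is differentiable, and $L_y$ is its tangent at $y$.
\item $\max\{m_\varnothing,x\}=h_{G^\varnothing}(x)\leq h_G(x)\leq h_F(x)$.
\item $h_{G^{\pi(y)}}(x)=\max\{m_\varnothing,\,L_y(x),\,x\}$.
\end{enumerate}
\end{remark}

Point $(a)$ follows from $h_G(x)=m_\varnothing+\int_{-\infty}^xG(m)\,dm$ and the continuity of $F$. Point $(b)$ is Jensen's inequality together with the definition of $\mathcal G(F)$. For $(c)$, a pass has a higher posterior mean than a fail, so it is optimal to consume always, only after a pass, or never. These three plans pay $m_\varnothing$, $L_y(x)$, and $x$.

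\subsection{Search benchmarks}

The value $u(G)$ of searching with free access to $G$ solves $u=h_G(\delta u)$. There is exactly one solution, because $u-h_G(\delta u)$ is continuous and has slope at least $1-\delta$. The \emph{autarky payoff} is $\underline u\triangleq u(G^\varnothing)$ and the \emph{McCall payoff} is $\bar u\triangleq u(F)$. The corresponding reservation values are $\underline r\triangleq\delta\underline u$ and $\bar r\triangleq\delta\bar u$. By Remark \ref{rem}$(b)$ and $m_\varnothing>0$,
\[
\underline r<\underline u=m_\varnothing\leq h_F(\bar r)=\bar u.
\]
We write $G^*\triangleq G^{\pi(\bar r)}$ for the efficient test and $L\triangleq L_{\bar r}$ for the tangent to $h_F$ at $\bar r$, so that
\[
L(x)=\bar u+F(\bar r)(x-\bar r).
\]

\subsection{Signals as lines}

The \emph{line of} $G$ is the right tangent to $h_G$ at $\underline r$:
\begin{equation}\label{line}
\ell_G(x)\triangleq h_G(\underline r)+G(\underline r)(x-\underline r)=G(\underline r)\,x+\int_{m>\underline r}m\,dG(m).
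\end{equation}
It is the expected payoff when the agent uses the cutoff $\underline r$ but continuing is worth $x$. A convex function lies above its tangents, so
\begin{equation}\label{below}
\ell_G\leq h_G\leq h_F\qquad\text{for all }G\in\mathcal G(F).
\end{equation}

\section{Stationary Equilibrium}\label{stationary}

Let $U$ and $V$ be the continuation values of the agent and the principal. We use the equilibrium conditions of MMP's Definition 1.

\begin{definition}\label{def}
\normalfont A tuple $(U,V,p,G)\in\mathbb R_+^3\times\mathcal G(F)$ is a \emph{stationary equilibrium} if the following hold. The agent consumes exactly when $m>\delta U$, and he buys $\widehat G$ at price $\widehat p$ exactly when
\begin{equation}\label{pc}\tag{PC}
\widehat p\leq c_{\widehat G}(\delta U)-c_{G^\varnothing}(\delta U).
\end{equation}
The principal's offer is a best reply:
\begin{equation}\label{pm}\tag{PM}
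(p,G)\in\argmax_{(\widehat p,\widehat G)\in\mathbb R_+\times\mathcal G(F)}\ \widehat p+\widehat G(\delta U)\,\delta V\quad\text{subject to \eqref{pc}}.
\end{equation}
The offer generates the continuation values:
\begin{align}
U&=\delta U+c_G(\delta U)-p,\label{sga}\tag{SG-A}\\
V&=p+G(\delta U)\,\delta V.\label{sgp}\tag{SG-P}
\end{align}
\end{definition}

\begin{theorem}[MMP, Theorem 1]\label{main}
The set of stationary equilibria is nonempty. It consists of exactly those $(U,V,p,G)\in\mathbb R_+^3\times\mathcal G(F)$ for which
\begin{enumerate}[$(i)$]
\item $U=\underline u$,
\item $V=\bar u-\underline u$,
\item $p=(\bar u-\underline u)\big(1-\delta F(\bar r)\big)$,
\item $G(\underline r)=F(\bar r)$, and
\item $c_G\geq c_{G^{\pi(\bar r)}}$ everywhere, with equality at $\underline r$.
\end{enumerate}
\end{theorem}

Figure \ref{fig} illustrates the proof. The principal charges all that the agent is willing to pay, so $U=\underline u$. With $W=U+V$, her profit from a signal $G$ is then $\ell_G(\delta W)-\underline u$. No line rises above $h_F$, which forces $W\leq\bar u$. The tangent $L$ is at least $\underline u$ at $\underline r$, so the agent obeys the efficient test and $L$ is among the principal's options. This forces $W\geq\bar u$. The equilibrium line therefore touches $h_F$ at $\bar r$ and must be $L$. Points $(iii)$--$(v)$ say that the contract has this line and is priced accordingly.

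\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=10cm,y=9cm]
\draw[->,gray,thick] (0,.4)--(1.06,.4) node[right,black]{$x$};
\draw[->,gray,thick] (0,.4)--(0,1.03);
\draw[red,thick] (0,.5)--(.5,.5)--(1,1);
\draw[blue,thick,domain=0:1,smooth,variable=\t] plot ({\t},{(1+\t*\t)/2});
\draw[dashed] (.27,.42125)--(1.03,.99125) node[right]{$L$};
\draw[very thick] (.375,.5)--(.875,.875);
\draw[dotted] (.48,.4) node[below]{$\underline r$}--(.48,.5);
\draw[<->] (.48,.5)--(.48,.57875);
\node[left] at (.482,.528) {\footnotesize $p$};
\draw[dotted] (.75,.4) node[below]{$\bar r$}--(.75,.78125)--(0,.78125) node[left]{$\bar u$};
\node[left] at (0,.5) {$\underline u$};
\node[blue] at (.33,.61) {$h_F$};
\node[red] at (.66,.58) {$h_{G^\varnothing}$};
\end{tikzpicture}
\caption{The uniform prior on $[0,1]$ with $\delta=0.96$. The function $h_{G^*}$ is the upper envelope of $h_{G^\varnothing}$ and the tangent $L$. Since $\underline r$ falls under the solid part of $L$, the line of $G^*$ is $L$ itself.}
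\label{fig}
\end{figure}

The proof yields two further observations. First, the inequality in $(v)$ is redundant: it follows from $(iv)$ and the equality at $\underline r$. Second, continuity of $F$ is used only to make the tangent at $\bar r$ unique. The rest of the argument applies to any prior.

\begin{corollary}\label{atoms}
Let $F$ be any distribution on $\Theta$ with positive mean. Stationary equilibria exist, and they are exactly the tuples that satisfy $(i)$, $(ii)$, $\ell_G(\bar r)=\bar u$, and $p=(\bar u-\underline u)(1-\delta G(\underline r))$. If $F$ has no atom at $\bar r$, Theorem \ref{main} holds as stated.
\end{corollary}

\section{Public Signals}\label{public}

Suppose now that both players see a free signal realization $z\in Z$ before each offer. Let $\xi$ be the distribution of $z$, and let $F_z$ be the resulting belief, which is assumed to be atomless as in MMP. Write $m_z$ for the mean of $F_z$, $G^\xi$ for the distribution of $m_z$, and $r^\xi\triangleq\delta u(G^\xi)$. An equilibrium now specifies a contract $(p_z,G_z)$ for each $z$. Conditions \eqref{pc} and \eqref{pm} hold for each $z$ with $F_z$ as the prior, and the right-hand sides of \eqref{sga} and \eqref{sgp} are averaged over $z$.

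After $z$, the highest threshold at which the agent discards a failed good is
\[
b_z\triangleq\sup\Big\{y:\int_{\theta\leq y}(r^\xi-\theta)\,dF_z(\theta)\geq0\Big\}\in[r^\xi,\infty].
\]
For $k\geq0$, define\footnote{This is MMP's function $\Phi$ with its last two terms merged. Let $\underline\theta_z$ be the lowest point in the support of $F_z$. If $r^\xi<\underline\theta_z$, then $b_z=\underline\theta_z$ and $F_z(b_z)=0$, which gives their integral over $Z_A(k)$. If $\underline\theta_z\leq r^\xi<m_z$, then $b_z$ is their $\bar x_z$, which gives their integral over $Z_B(k)$. If $m_z\leq r^\xi$, then $b_z=\infty$ and $z$ belongs to neither set.}
\[
\Phi(k)\triangleq\int_{\bar r-k}^{\bar r}F(m)\,dm+\int_{\{z:\,b_z<\bar r-k\}}\int_{b_z}^{\bar r-k}\big(F_z(m)-F_z(b_z)\big)\,dm\,\xi(dz).
\]

\begin{theorem}[MMP, Theorem 2]\label{pub}
The equation $k=\delta\Phi(k)$ has exactly one solution $k^*$, and it lies in $[0,\bar r-r^\xi]$. The game with a public signal has stationary equilibria, and all of them satisfy
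\begin{enumerate}[$(i)$]
\item $U=u(G^\xi)$ and
\item $V=\bar u-u(G^\xi)-k^*/\delta$.
\end{enumerate}
\end{theorem}

The principal again picks the line that is highest at $\delta W$. Every available line is at least $m_z$ at $r^\xi$, because the agent can always consume. After good public news, this requirement may exclude the tangent to $h_{F_z}$ at $\delta W$. The best remaining line is then the tangent at $b_z$, and the second term of $\Phi$ is its expected distance below $h_{F_z}$.

\section{Conclusion}\label{conclude}

In persuaded search, a signal matters to the principal only through one line, and full information bounds every such line from above. Without public information, the tangent at the McCall reservation value is always available to her. Its availability gives efficiency and full extraction, and its uniqueness gives the equilibrium contracts. Public information reduces the total payoff when it puts the corresponding tangents out of her reach.

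\begin{thebibliography}{9}

\bibitem[Blackwell(1965)]{bla65}
D. Blackwell. Discounted dynamic programming. \emph{Annals of Mathematical Statistics}, 36:226--235, 1965.

\bibitem[Dworczak and Martini(2019)]{dm19}
P. Dworczak and G. Martini. The simple economics of optimal persuasion. \emph{Journal of Political Economy}, 127:1993--2048, 2019.

\bibitem[Gentzkow and Kamenica(2016)]{gk16}
M. Gentzkow and E. Kamenica. A Rothschild--Stiglitz approach to Bayesian persuasion. \emph{American Economic Review}, 106(5):597--601, 2016.

\bibitem[Kamenica and Gentzkow(2011)]{kg11}
E. Kamenica and M. Gentzkow. Bayesian persuasion. \emph{American Economic Review}, 101:2590--2615, 2011.

\bibitem[McCall(1970)]{mcc70}
J. J. McCall. Economics of information and job search. \emph{Quarterly Journal of Economics}, 84:113--126, 1970.

\bibitem[Mekonnen et~al.(2025)Mekonnen, Murra-Anton, and Pakzad-Hurson]{mmp25}
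T. Mekonnen, Z. Murra-Anton, and B. Pakzad-Hurson. Persuaded search. \emph{Journal of Political Economy}, 133:3167--3207, 2025. arXiv:2303.13409.

\bibitem[Mekonnen and Pakzad-Hurson(2024)]{mph24}
T. Mekonnen and B. Pakzad-Hurson. Competition, persuasion, and search. arXiv:2411.11183, 2024.

\bibitem[Zhang et~al.(2026)Zhang, Liu, and Wang]{zlw26}
S. Zhang, B. Liu, and Z. Wang. Pricing information in search with nonobligatory inspection. arXiv:2610.34369, 2026.

\end{thebibliography}

\section*{Appendix}

\begin{proof}[Proof of Theorem \ref{main}]
Write $W\triangleq U+V$.

\medskip
\noindent\textbf{Step 1:} \emph{A tuple is a stationary equilibrium if and only if}
\begin{equation}\label{E}
U=\underline u,\qquad p=\ell_G(\underline r)-\underline u,\qquad W=\ell_G(\delta W)=\max_{\widehat G\in\mathcal G(F)}\ell_{\widehat G}(\delta W).
\end{equation}
For each $\widehat G$, the only optimal price in \eqref{pm} is the largest one that \eqref{pc} allows, namely $h_{\widehat G}(\delta U)-h_{G^\varnothing}(\delta U)\geq0$. When $G$ is priced this way, \eqref{sga} reads $U=h_{G^\varnothing}(\delta U)$, which is equivalent to $U=\underline u$. The price of $\widehat G$ is then $\ell_{\widehat G}(\underline r)-\underline u$. Since $\delta V=\delta W-\underline r$, the profit from $\widehat G$ is
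\[
\ell_{\widehat G}(\underline r)-\underline u+\widehat G(\underline r)\,\delta V=\ell_{\widehat G}(\delta W)-\underline u.
\]
Thus \eqref{sgp} and the optimality of $G$ are the last two equalities in \eqref{E}.

\medskip
\noindent\textbf{Step 2:} \emph{The efficient test has $\ell_{G^*}=L$.} Since $\bar r-\underline r=\delta(\bar u-\underline u)$,
\begin{equation}\label{key}
L(\underline r)-\underline u=(\bar u-\underline u)\big(1-\delta F(\bar r)\big)\geq0.
\end{equation}
As $L$ is nondecreasing, $L(x)\geq\underline u\geq x$ on the nondegenerate interval $[\underline r,\underline u]$. By Remark \ref{rem}$(c)$, $h_{G^*}=L$ on this interval, so its right tangent at $\underline r$ is $L$.

\medskip
\noindent(\emph{Only-if direction}): Suppose \eqref{E} holds, which includes $(i)$. Step 2 gives $L(\delta W)\leq W$, and \eqref{below} gives $\ell_G(\bar r)\leq h_F(\bar r)=\bar u$. Hence
\begin{align*}
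W-\bar u&\geq L(\delta W)-L(\bar r)=\delta F(\bar r)\,(W-\bar u),\\
W-\bar u&\leq\ell_G(\delta W)-\ell_G(\bar r)=\delta G(\underline r)\,(W-\bar u).
\end{align*}
Both coefficients on the right are less than one, so $W=\bar u$. This is $(ii)$.

Now \eqref{E} gives $\ell_G(\bar r)=\bar u=h_F(\bar r)$. The line $\ell_G$ lies below the differentiable function $h_F$ and touches it at $\bar r$, so it is the tangent there:
\[
\ell_G=L=\ell_{G^*}.
\]
Point $(iii)$ follows from \eqref{E} and \eqref{key}. Comparing slopes gives $(iv)$, and comparing values at $\underline r$ gives the equality in $(v)$. Finally, $h_G\geq\ell_G=L$, so Remark \ref{rem}$(b)$ and $(c)$ yield
\[
h_G(x)\geq\max\{m_\varnothing,L(x),x\}=h_{G^*}(x)\quad\text{for all }x.
\]
This is the inequality in $(v)$.

\medskip
\noindent(\emph{If direction}): Suppose $(i)$--$(v)$ hold. By $(iv)$, $\ell_G$ and $L$ have the same slope. By the equality in $(v)$ and Step 2, they agree at $\underline r$. So $\ell_G=L$, and $(iii)$ and \eqref{key} give $p=\ell_G(\underline r)-\underline u$. Also $W=\bar u$, so for every $\widehat G$,
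\[
W=\ell_G(\delta W)=h_F(\delta W)\geq\ell_{\widehat G}(\delta W)
\]
by \eqref{below}. Thus \eqref{E} holds.

For existence, take $G=G^*$, which satisfies $(iv)$ by Step 2 and $(v)$ trivially. Define $U$, $V$, and $p$ by $(i)$--$(iii)$; all three are nonnegative.
\end{proof}

\begin{proof}[Proof of Corollary \ref{atoms}]
Steps 1 and 2 and the derivation of $W=\bar u$ do not use continuity of $F$. Given $W=\bar u$, the bound \eqref{below} reduces the last condition in \eqref{E} to $\ell_G(\bar r)=\bar u$, which $G^*$ satisfies. The price is then $\ell_G(\underline r)-\underline u=(\bar u-\underline u)(1-\delta G(\underline r))$. If $F$ has no atom at $\bar r$, then $h_F$ is differentiable at $\bar r$ and the rest of the proof applies as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pub}]
As before, each price makes \eqref{pc} bind. The averaged condition \eqref{sga} becomes $U=\int\max\{m_z,\delta U\}\,\xi(dz)=h_{G^\xi}(\delta U)$, which is equivalent to $(i)$. Write $r=r^\xi$, and define $\ell_G$ by \eqref{line} with $r$ in place of $\underline r$. The profit from $G$ after $z$ is $\ell_G(\delta W)-\max\{m_z,r\}$, and the subtracted term averages to $U$. The remaining equilibrium conditions are therefore that $W\geq U$, that each $G_z$ maximizes $\ell_G(\delta W)$ over $\mathcal G(F_z)$, and that
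\[
W=T(\delta W),\qquad\text{where }T(x)\triangleq\int\max_{G\in\mathcal G(F_z)}\ell_G(x)\,\xi(dz).
\]

\noindent\textbf{Step 1:} \emph{The best line.} Fix $z$ and $x\geq r$. Let $y=\min\{x,b_z\}$, and let $\Lambda$ be the tangent to $h_{F_z}$ at $y$. We claim that the maximum above is $\Lambda(x)$ and that $\pi(y)$ attains it.

The integral defining $b_z$ is continuous and nonincreasing in its upper limit on $[r,\infty)$, and it is nonnegative at $r$. Hence
\[
\Lambda(r)-m_z=\int_{\theta\leq y}(r-\theta)\,dF_z(\theta)\geq0,\quad\text{with equality if }y<x.
\]
Under $\pi(y)$, a fail therefore has posterior mean at most $r$, while a pass has posterior mean above $y\geq r$. By \eqref{line}, the line of this test is $\Lambda$.

Now take any $G\in\mathcal G(F_z)$. We have $\ell_G(y)\leq h_{F_z}(y)=\Lambda(y)$, which proves the claim if $y=x$. If $y<x$, we also have $\ell_G(r)=h_G(r)\geq m_z=\Lambda(r)$. When $r<y$, the affine function $\ell_G-\Lambda$ is nonnegative at $r$ and nonpositive at $y$, so it is nonpositive at $x$. When $r=y$, the line $\ell_G$ touches the differentiable function $h_{F_z}$ from below at $y$, so it equals $\Lambda$. The claim follows.

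\medskip
\noindent\textbf{Step 2:} \emph{The fixed point.} Every line has slope in $[0,1]$, so $W-T(\delta W)$ is continuous and strictly increasing on $[U,\infty)$. By Step 1, $T(r)=h_F(r)\geq h_{G^\xi}(r)=U$. In particular $U\leq h_F(\delta U)$, so $U\leq\bar u$. Also $T(\bar r)\leq h_F(\bar r)=\bar u$. Thus $W=T(\delta W)$ has exactly one solution in $[U,\infty)$, and it lies in $[U,\bar u]$. The tests $\pi(\min\{\delta W,b_z\})$, priced so that \eqref{pc} binds, form an equilibrium with this value of $W$.

It remains to change variables. In Step 1,
\[
h_{F_z}(x)-\Lambda(x)=\int_y^x\big(F_z(m)-F_z(y)\big)\,dm.
\]
Average over $z$ and use $h_F(\bar r-k)=\bar u-\int_{\bar r-k}^{\bar r}F(m)\,dm$. This gives $T(\bar r-k)=\bar u-\Phi(k)$ for $k\in[0,\bar r-r]$. Under the substitution $W=\bar u-k/\delta$, the equation $W=T(\delta W)$ on $[U,\bar u]$ becomes $k=\delta\Phi(k)$ on $[0,\bar r-r]$. There is no solution with $k>\bar r-r$, because the second term of $\Phi$ then vanishes and $\delta\Phi(k)\leq\delta k<k$. This proves $(ii)$ and the assertion about $k^*$.
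\end{proof}

\end{document}
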